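# Smooth continuation through interior gradient blow-up, and quantization of the blow-up rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fila and Lankeit continued increasing solutions of $U_t=U_{xx}+f(U)U_x^3$ past gradient blow-up by constructing a global weak solution of the degenerate equation for the inverse function. We prove that this continuation is unique, classical, and $C^\infty$ when $f$ is. It exists for every continuous $f$ and every continuous nondecreasing initial inverse, and it converges at a sharp exponential rate. We also prove a unique continuation theorem in time. For $f(u)=u$, and more generally, it implies that the gradient blows up exactly like a multiple of $(T-t)^{-n}$ for a positive integer $n$. Every $n$ occurs.

## 1. Known and new results

Let $a<b$ and consider
$$U_t=U_{xx}+f(U)U_x^3\quad(-1<x<1),\qquad U(-1,t)=a,\quad U(1,t)=b.\tag{1}$$
As long as $0<U_x<\infty$, this is equivalent [FL, Appendix A] to the following problem for $x(\cdot,t)=U(\cdot,t)^{-1}$:
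$$x_u^2x_t=x_{uu}-f(u)\quad(a<u<b),\qquad x(a,t)=-1,\quad x(b,t)=1,\quad x(\cdot,0)=\varphi.\tag{2}$$
Gradient blow-up in (1) corresponds to a zero of $x_u$. Let $X$ be the steady state: $X''=f$, $X(a)=-1$, $X(b)=1$.

### Previous results

Angenent and Fila [AF] discovered interior gradient blow-up for a class of equations containing (1) with $f(u)=u$. For monotone solutions they proved single-point blow-up and studied the spatial shape of the singularity.

Fila and Lankeit [FL, Theorems 1.1 and 1.2] treated (2) with $f\in C^2$ and compatible data $\varphi\in C^{2+\beta}$ satisfying $\varphi'>0$. They remarked that the last condition can be replaced by boundedness of $(\varphi''-f)/\varphi'^2$. As a subsequential limit of regularizations, they obtained a global weak solution with $x\in C([0,\infty);C^{1+\alpha})$, $x_{uu}\in L^p_{\rm loc}$ and $x_t\in L^\infty$. They proved that $x\to X$ in $C^1$.

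To my knowledge these are the best results on (2). They give no uniqueness, no continuity of $x_t$ and no convergence rate. I also know of no determination of the time rate of interior blow-up in (1). For *boundary* blow-up in $U_t=U_{xx}+|U_x|^p$, $p>2$, Mizoguchi and Souplet [MS] proved that the rates are $(T-t)^{-n/(p-2)}$, $n\ge1$, using intersection numbers and braid groups. Theorem 2 is an interior counterpart for the cubic equation, proved by a different method.

### New results

Let $f\in C[a,b]$. A **solution** of (2) is a function
$$x\in C([a,b]\times[0,\infty))\cap C((0,\infty);C^1[a,b]),\qquad x_t\in L^\infty_{\rm loc}([a,b]\times(0,\infty)),$$
which satisfies the equation in distributions and takes the boundary and initial values. This class contains the solutions of [FL].

Let $\mathcal A$ be the set of $\varphi\in W^{2,\infty}(a,b)$ with $\varphi(a)=-1$, $\varphi(b)=1$ and
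$$|\varphi''-f|\le M\varphi'^2\quad\text{a.e., for some }M.$$
It contains every $C^2$ function with these boundary values and positive derivative. Its uniform closure $\overline{\mathcal A}$ therefore contains every continuous nondecreasing function with these boundary values.

**Theorem 1.** Let $f\in C[a,b]$.

(a) Problem (2) has a solution if and only if $\varphi\in\overline{\mathcal A}$. If $\varphi\in\mathcal A$, then $x\in C([0,\infty);C^1[a,b])$ and $|x_t|\le M$.

(b) Any two solutions satisfy $x-\tilde x\le\max(\varphi-\tilde\varphi)$. In particular, the solution is unique.

(c) If $f\in C^r[a,b]$ for an integer $r\ge0$, then $x\in C^\infty((0,\infty);C^{r+2}[a,b])$.

(d) Let $\lambda=\min\{\int\Phi'^2:\ \Phi\in H^1_0(a,b),\ \int X'^2\Phi^2=1\}$. Then
$$\|x(\cdot,t)-X\|_{C^2}\le Ce^{-\lambda t}\qquad(t\ge1).$$
For every $f$, there are data in $\mathcal A$ for which the exponent cannot be improved.

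Thus, for smooth $f$, the graph of $U$ remains a smooth curve moving smoothly for all time. At blow-up it only acquires a vertical tangent.

For the second theorem, assume that for some $c\in[a,b]$
$$(u-c)f(u)>0\qquad\text{for all }u\in[a,b]\setminus\{c\}.\tag{H}$$
The model case is $f(u)=u$ with $a<0<b$. Put $F(u)=\int_c^uf$.

**Theorem 2.** Assume (H). Let $U_0\in C^2[-1,1]$ satisfy $U_0'>0$, $U_0(-1)=a$ and $U_0(1)=b$. Let $x$ solve (2) with $\varphi=U_0^{-1}$, let $U$ be the corresponding classical solution of (1), and put $h(t)=x_u(c,t)$.

(a) We have $x_u(\cdot,t)>0$ on $[a,b]$ if and only if $h(t)>0$. Every zero of $h$ has finite order. Hence $h$ has finitely many zeros in each bounded interval, and finitely many in all if $X'(c)\ne0$.

(b) If $U_x$ blows up at time $T<\infty$, there are an integer $n\ge1$ and $\kappa>0$ such that
$$\lim_{t\uparrow T}(T-t)^n\|U_x(\cdot,t)\|_\infty=\frac1\kappa,\qquad U_x=\frac{1+O(T-t+|U-c|)}{\kappa(T-t)^n+F(U)}\quad\text{as }t\uparrow T,\ U\to c.$$
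If $n$ is even, the continuation is again a classical solution of (1) immediately after $T$. If $n$ is odd, the graph immediately overturns.

(c) If $f\in C^\infty$ and $a<c<b$, every $n\ge1$ occurs for some smooth $U_0$. There are also solutions that overturn and become classical again at least any prescribed number of times.

(d) In (b), suppose that $c<b$, and that $x_t(c,t)=0$ and $x_t\le0$ on $[c,b]$ for $0<t<T$. Then $n=1$. This covers the symmetric solutions of [FL, Section 5].

Parts (a) and (b) require no symmetry, no monotonicity in time and no differentiability of $f$. As in [FL], we treat only the cubic nonlinearity and monotone solutions of (1).

**Notation.** We write $\|\cdot\|$ for the $L^2(a,b)$ norm, and
$$v=x_u,\qquad w=x-X,\qquad x_k=\partial_t^kx,\qquad v_k=\partial_t^kv.$$
For $k\ge1$, $x_k$ vanishes at $a$ and $b$. Hence $v_k$ has mean zero and $\|x_k\|_\infty\le C\|v_k\|$.

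## 2. The regularized problem

In this section $0<\varepsilon\le1$, the functions $f,\varphi$ are smooth, and $\varphi''=f$ near $a$ and $b$. As in [FL], consider
$$\rho x_t=x_{uu}-f,\qquad \rho=v^2+\varepsilon,\tag{3}$$
with the initial and boundary conditions of (2). Compatibility conditions of all orders hold, so there is a local solution that is smooth up to $t=0$. It satisfies
$$\rho w_t=w_{uu},\qquad (w_u)_t=(w_{uu}/\rho)_u,\qquad \rho\,\partial_tx_1=\partial_u^2x_1-2vx_1\partial_ux_1,$$
with $w=w_{uu}=x_1=0$ at the endpoints. By the maximum principle,
$$\|w\|_\infty,\quad\|w_u\|_\infty,\quad\|x_1\|_\infty\quad\text{are nonincreasing in }t.\tag{4}$$
(The bound on $x_1$ comes from [AF, FL].) Hence $x_{uu}$ is bounded and $v$ is Hölder continuous. By Schauder estimates the solution is global and smooth.

**Lemma 3.** For $t_1>0$ we have $|v|+|x_1|\le C$ when $t\ge2t_1$. The constant depends only on $t_1$, $b-a$ and upper bounds for $\|f\|_\infty$ and $\|\varphi\|_\infty$.

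*Proof.* **The gradient.** We use Kruzhkov's two-point method; see [AC]. Take $S\ge\max(2\|w(\cdot,0)\|_\infty,\|X'\|_\infty+1)$ and put
$$Z(r,t)=e^{-18S^2/t}\sinh(9Sr/t).$$
For $0<r\le S$ we have $0<Z_r\le1/S$ and $Z_t\le18S^2Z/t^2<Z_{rr}/4$. Also $Z\to0$ as $t\to0$, uniformly for $|r|\le S$.

Suppose that $Z(w(u_2,t)-w(u_1,t),t)-|u_2-u_1|$ has a positive maximum on $[a,b]^2\times(0,t_1]$. There $w(u_2,t)>w(u_1,t)$, so the points are distinct and at least one is interior.

If $u_2$ is interior, then $Z_r|w_u|=1$ and $Z_rw_{uu}\le-Z_{rr}w_u^2$ at $u_2$. Thus $|w_u|\ge S$, so $\rho\le4w_u^2$ and $Z_rw_t(u_2,t)\le-Z_{rr}/4$. Likewise $-Z_rw_t(u_1,t)\le-Z_{rr}/4$ if $u_1$ is interior. At a boundary point $w_t=0$.

The time derivative at the maximum is therefore at most $Z_t-Z_{rr}/4<0$, a contradiction. Hence $|w_u(\cdot,t_1)|\le1/Z_r(0,t_1)$. By (4) we obtain a bound $|x|,|v|\le V$ for $t\ge t_1$.

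**The velocity.** Fix $\gamma>\|f\|_\infty$ with $\gamma t_1>2V+(V+1)(b-a)+1$. Suppose that $x_1(u_*,2t_1)>\gamma$ at some point $u_*$, which must be interior. Let $\xi$ solve the travelling wave equation
$$\xi''=f+\gamma(\xi'^2+\varepsilon),$$
with the same value and slope at $u_*$ as $x(\cdot,2t_1)$. Let $[a',b']\subset[a,b]$ be the maximal interval around $u_*$ on which $|\xi'|\le V+1$. Since $\xi''>0$ where $|\xi'|\ge1$, we have $\xi'(a')=-V-1$ if $a'>a$, and $\xi'(b')=V+1$ if $b'<b$.

On $[a',b']\times[t_1,2t_1]$ put $z=x-\xi-\gamma(t-2t_1)-\delta$, where $0<\delta<1$. Then $z(\cdot,t_1)>0$. The function $x(\cdot,2t_1)-\xi$ has a strict local minimum $0$ at $u_*$. So for suitable small $\delta,\eta>0$ there are, at time $t=2t_1$, points $u_1<u_2<u_3$ with
$$z(u_1,t)\ge\eta t,\qquad z(u_2,t)\le-\eta t,\qquad z(u_3,t)\ge\eta t.$$

Consider the first time $t>t_1$ at which such points exist. Replace $u_2$ by a minimizer of $z$ on $[u_1,u_3]$. Then replace $u_1,u_3$ by maximizers on $[a',u_2]$ and $[u_2,b']$.

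At an interior critical point, $\rho z_t=z_{uu}$. A maximizer at an endpoint must be $a$ or $b$, by the values of $\xi'$ above, and there $z_t=-\gamma$. Thus $z_t\le0$ at $u_1,u_3$ and $z_t\ge0$ at $u_2$. The three inequalities then also hold slightly earlier, a contradiction.

So $x_1(\cdot,2t_1)\le\gamma$. Apply the same argument to $(-x,-f)$, and use (4). ∎

Differentiating (3) $k\ge1$ times in $t$ gives
$$\partial_uv_k=\rho x_{k+1}+G_k,\qquad G_k=\sum_{\substack{i+j+l=k\\ l<k}}\frac{k!}{i!\,j!\,l!}\,v_iv_jx_{l+1}.\tag{5}$$
Testing with $x_k$ and with $x_{k+1}$ gives
$$\frac12\frac d{dt}\int\rho x_k^2+\|v_k\|^2=\int(vv_1x_k-G_k)x_k,\tag{6}$$
$$\frac12\frac d{dt}\|v_k\|^2+\int\rho x_{k+1}^2=-\int G_kx_{k+1}.\tag{7}$$
Every top-order term of $G_k$ contains a factor $v$. This is why the degeneracy does not destroy smoothness.

**Lemma 4.** Suppose $|v|,|x_1|\le M$. For every $k\ge1$ and every compact interval $I\subset(0,\infty)$,
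$$\sup_I\|v_k\|^2+\int_I\!\int\rho x_{k+1}^2\le C(k,I,M,b-a).\tag{$P_k$}$$
This also holds for $I=[0,1]$, with $C$ depending in addition on the $C^1$ norms of $x_1,\dots,x_k$ at $t=0$. In both cases, $(P_1),\dots,(P_{k+1})$ imply uniform bounds for $v_k$ and $\partial_uv_k$ on $[a,b]\times I$.

*Proof.* We repeatedly use an elementary fact. Suppose $E,D\ge0$, $E'+D\le C(E+1)$, and $\int E\,dt$ is locally bounded. Then $\sup E$ and $\int D\,dt$ are locally bounded for $t>0$, as one sees by multiplying by a cutoff in time. If $E(0)$ is bounded, no cutoff is needed.

Since $G_1=2vv_1x_1$, identities (6) and (7) give
$$\frac d{dt}\int\rho x_1^2+\|v_1\|^2\le M^2\int\rho x_1^2,\qquad \frac d{dt}\|v_1\|^2+\int\rho x_2^2\le4M^2\|v_1\|^2.\tag{8}$$
This proves $(P_1)$.

Let $k\ge2$ and assume $(P_j)$ for $j<k$. Write $G_k=2kvv_1x_k+2vx_1v_k+H_k$. All factors in $H_k$ have index below $k$, so
$$\|H_k\|_{L^1}\le C,\qquad\|\partial_tH_k\|_{L^1}\le C(1+\|v_k\|).$$
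The right side of (6) is at most $C(\|vx_k\|+1)\|v_k\|$. Hence
$$\frac d{dt}\int\rho x_k^2+\|v_k\|^2\le C\Big(1+\int\rho x_k^2\Big),$$
and $(P_{k-1})$ gives a local bound for $\int\|v_k\|^2dt$.

In (7), the first two terms of $G_k$ contribute at most $C\|v_k\|\,\|vx_{k+1}\|$. For the rest, use
$$\int H_kx_{k+1}=\frac d{dt}\int H_kx_k-\int(\partial_tH_k)x_k.$$
For large $C'$, the quantity $E=\frac12\|v_k\|^2+\int H_kx_k+C'$ is comparable to $1+\|v_k\|^2$. It satisfies $E'+\frac12\int\rho x_{k+1}^2\le CE$, which proves $(P_k)$.

Finally, $(P_1),\dots,(P_{k+1})$ and (5) bound $\partial_uv_j$ in $L^1$ for $1\le j\le k$. These $v_j$ have mean zero, so they are bounded. Then (5) bounds $\partial_uv_k$. ∎

## 3. Proof of Theorem 1

**Comparison.** Let $z=x-\tilde x$ on $[a,b]\times[t_1,t_2]$, where $t_1>0$. The derivatives $z_t,z_u,z_{uu}$ are bounded, and
$$v^2z_t+\beta z_u-z_{uu}=0\quad\text{a.e.},\qquad\beta=(v+\tilde v)\tilde x_t.$$
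Put $B=\|\beta\|_\infty+1$ and $\psi=e^{B(b-a)}-e^{B(u-a)}\ge0$. Then $\beta\psi'-\psi''\ge1$. For $\varepsilon>0$, the function $y=z-\varepsilon\|z_t\|_\infty\psi$ therefore satisfies
$$(v^2+\varepsilon)y_t+\beta y_u-y_{uu}\le0.$$
The weak maximum principle holds for continuous $W^{2,1}_2$ subsolutions of one-dimensional uniformly parabolic equations with bounded measurable coefficients [L, Theorem 7.1]. It gives $y\le\max z(\cdot,t_1)$. Letting $\varepsilon\to0$ and then $t_1\to0$ proves (b).

**Data in $\mathcal A$.** Write $\varphi''=f+g\varphi'^2$ with $|g|\le M$. Choose $g^\varepsilon\in C_c^\infty(a,b)$ with $|g^\varepsilon|\le M$ and $g^\varepsilon\to g$ in $L^1$. Choose smooth functions $\tilde f^\varepsilon\to f$ and $q^\varepsilon\to\varphi'$ uniformly. Define $\varphi^\varepsilon$, with the boundary values of $\varphi$, and then $f^\varepsilon$, by
$$(\varphi^\varepsilon)''=\tilde f^\varepsilon+(q^\varepsilon)^2g^\varepsilon,\qquad f^\varepsilon=(\varphi^\varepsilon)''-\big(((\varphi^\varepsilon)')^2+\varepsilon\big)g^\varepsilon.$$
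Then $\varphi^\varepsilon\to\varphi$ in $C^1$ and $f^\varepsilon\to f$ uniformly. Section 2 applies to these data, and the solutions satisfy $x^\varepsilon_t(\cdot,0)=g^\varepsilon$.

By (4), $|x_t^\varepsilon|\le M$, and $x^\varepsilon_u$ and $x^\varepsilon_{uu}$ are uniformly bounded. A subsequence converges in $C_{\rm loc}([0,\infty);C^1)$, with weak-* convergence of the time derivatives. The limit $x$ solves (2).

By Lemma 4 and the Arzelà–Ascoli theorem, $x\in C^\infty((0,\infty);C^1)$. Repeated use of $x_{uu}=f+x_u^2x_t$ gives the regularity in (c).

**General data.** Let $\varphi_j\in\mathcal A$ converge uniformly to $\varphi$. By (b), the solutions converge uniformly. They inherit the bounds of Lemma 3, uniformly in $j$. The same compactness argument, for positive times, shows that the limit is a solution.

Conversely, any solution satisfies $x(\cdot,t)\in\mathcal A$ for almost every $t>0$, so $\varphi\in\overline{\mathcal A}$. By uniqueness it agrees, after any such time, with the smooth solution constructed above. This proves (a) and (c). In particular, (5)–(8) hold with $\varepsilon=0$.

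**Decay.** After a time shift we may assume $\varphi\in\mathcal A$. Put $D=\|w_u\|^2$. Since $w_{uu}=v^2x_1$,
$$D'=-2\|vx_1\|^2,\qquad D\le\|vw\|\,\|vx_1\|.$$
Moreover $\|vw\|\le\|X'w\|+\|w_uw\|\le\sqrt{D/\lambda}+CD$. Therefore
$$D'\le-2\lambda D\,(1+C\sqrt D)^{-2}.$$
This first gives exponential decay at some rate, so $\sqrt D$ is integrable. It then gives $D(t)\le CD(0)e^{-2\lambda t}$. By (8), for $t\ge2$,
$$\|x_1(t)\|_\infty^2\le C\|v_1(t)\|^2\le C\int_{t-2}^t\|vx_1\|^2\le CD(t-2).$$
Since $w_{uu}=v^2x_1$, the $C^2$ estimate follows.

For sharpness, let $\Phi>0$ be a minimizer for $\lambda$, so that $-\Phi''=\lambda X'^2\Phi$. Then $P=\int X'^2\Phi w$ satisfies
$$P'+\lambda P=-\int(v+X')w_ux_1\Phi.$$
Take $\varphi=X+\theta\psi$, where $\psi\ge0$ is a nonzero test function supported in $\{X'\ne0\}$. For small $\theta>0$, we have $\varphi\in\mathcal A$ with $M=O(\theta)$. The estimates above give $\sqrt D+\|x_1\|_\infty\le C\theta e^{-\lambda t}$ for all $t>0$, with $C$ independent of $\theta$. Hence
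$$e^{\lambda t}P(t)\ge\theta\int X'^2\Phi\psi-C\theta^2>0$$
for small $\theta$. ∎

## 4. Unique continuation in time

Smoothness alone does not exclude that $h$ vanishes to infinite order, which would mean blow-up faster than every power. The next result excludes it.

**Proposition 5.** Let $x$ solve (2) and let $T>0$. Suppose that $v(\cdot,T)$ vanishes only at $c\in[a,b]$, and that $f\ne0$ in a punctured neighbourhood of $c$. If all derivatives of $h=v(c,\cdot)$ vanish at $T$, then $h\equiv0$ near $T$.

We show that where $h$ has size $e^{-L}$, it satisfies analytic-type estimates up to order about $L^2$. Flatness then makes $h$ much smaller on a slightly shorter interval, and this can be iterated.

Integrating $v_u=f+(vx_1)v$ gives
$$v(u,t)=e^{B(u,t)}\Big(h(t)+\int_c^uf(r)e^{-B(r,t)}dr\Big),\qquad B(u,t)=\int_c^uvx_1.\tag{9}$$
Choose $d>0$ such that $f\ne0$ for $0<|u-c|\le d$. Fix a compact interval $J_*\subset(0,\infty)$ of length at most $1$, with $T$ in its interior, on which $|v|$ has a positive lower bound for $|u-c|\ge d$. With $F(u)=\int_c^uf$, formula (9) gives
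$$|F(u)|\le C\big(|v(u,t)|+|h(t)|\big)\qquad(|u-c|\le d,\ t\in J_*).\tag{10}$$

**Lemma 6.** Under the hypotheses of Proposition 5 there are $C_1,R\ge1$ with the following property. Let $T\in J=[t_0,t_0+\tau]\subset J_*$, let $L\ge5$ be an integer, and suppose $|h|\le\tau^2e^{-L}$ on $J$. Then, with $s=t-t_0\in(0,\tau]$,
$$|h^{(j)}(t)|\le C_1\tau^2\,j!\,(R/s)^j\qquad(0\le j\le L^2-2).$$

*Proof.* Constants $C$ may depend on $x$, $d$ and $J_*$. They do not depend on $R$, $J$, $L$ or the orders of differentiation.

We use shifted factorials, as in classical proofs of analyticity [Fr]. Put $\Lambda=R/s\ge R$ and
$$m_j=(j-6)_+!\,\Lambda^{(j-6)_+},\qquad\mu_j=m_{j+4}.$$
For fixed $p$, the ratio $(j-p)_+!/j!$ is comparable to $(j+1)^{-p}$. Consequently
$$\sum_{i=0}^n\binom ni\mu_i\mu_{n-i}\le C\mu_n,\qquad\sum_{i=0}^n\binom ni m_{i+2}m_{n-i+2}\le Cm_{n+2},\tag{11}$$
$$m_{i+2}\le C(i+1)^{-2}\mu_i,\qquad m_{i+3}\le C(i+1)^{-1}\mu_i.\tag{12}$$
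For the same reason, if $q\ge21$ and $1\le n\le2q/3$, then
$$\binom qn\mu_nm_{q-n}\le Cn^{-2}\Lambda^{-\min(n,2)}m_q.\tag{13}$$

For $j\ge7$ define
$$\nu_j=\frac{m_j}{m_{j-1}}=(j-6)\Lambda,\qquad\alpha_j(t)^2=\frac{\|v_j\|^2+\nu_j\|vx_j\|^2}{m_j^2},\qquad\bar\alpha_j=\|\alpha_j\|_{L^2(J)}.$$
We claim that, for large $R$,
$$\bar\alpha_k\le1\qquad(7\le k\le L^2).\tag{14}$$
By smoothness, every $\bar\alpha_k$ is finite, and $\alpha_k\le CR^{-1/2}$ for $7\le k\le21$. So let $22\le k\le L^2$ and assume (14) for smaller indices.

**Step 1: pointwise bounds.** For $7\le j\le k-2$,
$$\frac d{dt}\frac{\|v_j\|^2}{m_{j+1}^2}\le\frac{2\|v_j\|\|v_{j+1}\|}{m_{j+1}^2}+\frac{2(j-5)}s\frac{\|v_j\|^2}{m_{j+1}^2}\le2\alpha_j\alpha_{j+1}+2\alpha_j^2.$$
The quotient vanishes at $s=0$, so $\|v_j\|\le2m_{j+1}$. For $j\le6$, smoothness gives $\|v_j\|\le C$. Hence $\|x_{j+1}\|_\infty\le Cm_{j+2}$ for $j\le k-3$.

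For $j\ge1$ we have $\|v_j\|_\infty\le\|\partial_t^j(v^2x_1)\|_{L^1}$. The Leibniz rule and (11) now give
$$\|v_j\|_\infty+\|x_{j+1}\|_\infty\le Cm_{j+2}\le C\mu_j\qquad(0\le j\le k-3).\tag{15}$$

**Step 2: smallness at $c$.** We show that
$$|h^{(i)}|\le Ck^{-1/2}\mu_i\qquad(0\le i\le k-4).\tag{16}$$
For $i\ge k^{1/4}$ this follows from (15) and (12). For $i=0$ it follows from $L\ge\sqrt k$.

Let $1\le i<k^{1/4}$ and $\ell=\tau/(4\sqrt k)$, so that $i\ell\le\tau/(4i)$. Take $W=[t,t+i\ell]$ if $s\le\tau/2$, and $W=[t-i\ell,t]$ otherwise. Then $W\subset J$ and
$$\sup_Wm_{i+3}\le\Big(1-\frac1{2i}\Big)^{-i}m_{i+3}(t)\le2m_{i+3}(t).$$
The $i$-th difference quotient with step $\ell$ equals $h^{(i)}$ at some point of $W$. Using (15) for $h^{(i+1)}$, we obtain
$$|h^{(i)}(t)|\le(8\sqrt k)^i\tau^{2-i}e^{-\sqrt k}+Ci\ell\,m_{i+3}(t).$$
Now $\tau^{2-i}\le\mu_i$ and $(8\sqrt k)^{k^{1/4}}e^{-\sqrt k}\le Ck^{-1/2}$. Together with (12), this proves (16).

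**Step 3: weighted bounds.** Put $\omega=|v|+k^{-1/2}$. We show that
$$|v_i|\le C\omega\mu_i\qquad(0\le i\le k-4).\tag{17}$$
For $|u-c|\ge d$ this follows from (15). For $|u-c|\le d$, fix $t$ and put $\Gamma(u)=\max_{0\le i\le k-4}|v_i(u,t)|/\mu_i$. We have
$$v_i(u,t)=h^{(i)}(t)+\delta_{i0}F(u)+\int_c^u\partial_t^i(v^2x_1).$$
By (11) and (15), the integrand is bounded in absolute value by $C\mu_i\Gamma$. So (16) gives
$$\Gamma(u)\le Ck^{-1/2}+|F(u)|+C\Big|\int_c^u\Gamma\Big|.$$
On each side of $c$, $|F|$ increases with $|u-c|$. Gronwall's lemma yields $\Gamma\le C(k^{-1/2}+|F|)$, and (10) gives (17).

**Step 4: the nonlinear terms.** Put $\Sigma=\sum_{j=7}^k(k+1-j)^{-2}\alpha_j$. We show that
$$\int|G_qx_k|\le CR^{-1/2}m_qm_k\,\alpha_k\Sigma\qquad\text{for }q\in\{k-1,k\}.\tag{18}$$
For $(k-1)/3\le j\le k$, the definition of $\alpha_j$ and Poincaré's inequality give
$$\|vx_j\|\le C(kR)^{-1/2}m_j\alpha_j,\qquad\|\omega x_j\|\le Ck^{-1/2}m_j\alpha_j.$$
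By symmetry it suffices to treat the terms $v_iv_jx_{l+1}$ of $G_q$ with $i\le j$. For these, $l\ge q/3$ or $j\ge q/3$. Note that $2q/3\le k-4$. There are four cases.

* If $l=q-1$, the term is $qvv_1x_q$. By (17) it contributes at most
$$Ck\|\omega x_q\|\,\|vx_k\|\le CR^{-1/2}m_qm_k\alpha_q\alpha_k.$$

* Let $l=q-n$ with $2\le n\le2q/3$. Sum over $i+j=n$, using (17) and (11). By (13) and $m_{q-n+1}\le k\Lambda m_{q-n}$, the contribution is at most
$$C\binom qn\mu_n\|\omega x_{q-n+1}\|\,\|\omega x_k\|\le Cn^{-2}\Lambda^{-1}m_qm_k\alpha_{q-n+1}\alpha_k.$$

* If $j=q$, the term is $vv_qx_1$. It contributes at most
$$C\|v_q\|\,\|vx_k\|\le CR^{-1/2}m_qm_k\alpha_q\alpha_k.$$

* Let $j=q-n$ with $1\le n\le2q/3$. Sum over $i+l=n$, using (15) and (11). By (13), the contribution is at most
$$C\binom qn\mu_n\|v_{q-n}\|\,\|x_k\|\le Cn^{-2}\Lambda^{-1}m_qm_k\alpha_{q-n}\alpha_k.$$

Summing proves (18). The first case, with $q=k$, also bounds $\int|vv_1|x_k^2$.

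**Step 5: closing the induction.** Add (6) at index $k$ to $\nu_k$ times (7) at index $k-1$, and divide by $m_k^2$. Since $\nu_km_{k-1}=m_k$, estimate (18) gives
$$\alpha_k^2+\frac1{2m_k^2}\frac d{dt}\|vx_k\|^2+\frac{\nu_k}{2m_k^2}\frac d{dt}\|v_{k-1}\|^2\le CR^{-1/2}\alpha_k\Sigma.$$
The weights $m_k^{-2}$ and $\nu_km_k^{-2}$ vanish at $s=0$, and their logarithmic derivatives are at most $2\nu_k/R$. Integrate by parts over $J$ and drop the nonnegative terms at $s=\tau$. Since $\|\Sigma\|_{L^2(J)}\le\bar\alpha_k+1$, we obtain
$$\bar\alpha_k^2\le R^{-1}(\bar\alpha_k^2+\bar\alpha_{k-1}^2)+CR^{-1/2}\bar\alpha_k(\bar\alpha_k+1).$$
For $R$ large, independently of $k$, this forces $\bar\alpha_k\le1$. So (14) holds.

Step 1 used only the induction hypothesis, so it now applies with $k=L^2+1$. For $2\le j\le L^2-2$, using $\Lambda^{-1}\le\tau$, it gives
$$|h^{(j)}|\le Cm_{j+2}\le Cj!\,\Lambda^{j-2}\le C\tau^2j!\,\Lambda^j.$$
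For $j=0,1$ the same final bound follows from $h(T)=h'(T)=0$ and $|h''|\le C$. ∎

*Proof of Proposition 5.* First we use Bang's method [B] to improve the smallness of $h$. In the setting of Lemma 6, put $K=L^2-2$ and
$$\beta_j(t)=\frac{|h^{(j)}(t)|\,s^j}{C_1\tau^2j!\,(eR)^j}\le e^{-j},\qquad e^{-N(t)}=\max\{e^{-K},\beta_0(t),\dots,\beta_K(t)\}.$$
Then $N$ is locally Lipschitz for $s>0$, and $0\le N\le K$. Where $N<K$, the maximum is attained by some $\beta_j$ with $j\le N<K$. Almost everywhere,
$$|\beta_j'|\le s^{-1}\big(j\beta_j+(j+1)eR\,\beta_{j+1}\big).$$
Fix an integer $A\ge1+eR$. It follows that $|N'|\le A(N+1)/s$ almost everywhere.

Suppose that $t$ and $T$ both lie in $[t_0+\sigma\tau,t_0+\tau]$, where $0<\sigma<1$. Flatness gives $N(T)=K$, so $N(t)+1\ge\sigma^A(K+1)$. Therefore
$$|h(t)|\le C_1e^2\tau^2\exp(-\sigma^AL^2).\tag{19}$$

Now we iterate. Put $Q=2^A$, fix an integer $L_0\ge2Q^4$ with $e^{L_0}\ge3C_1e^2$, and define
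$$L_i=Q^iL_0,\qquad J_i=[T-r(1+2^{-i}),\,T+r],\qquad\tau_i=|J_i|\in[2r,3r].$$
Since $h(t)=O(|t-T|^3)$, we can choose $r>0$ so small that $J_0\subset J_*$ and $|h|\le\tau_0^2e^{-L_0}$ on $J_0$.

Suppose $|h|\le\tau_i^2e^{-L_i}$ on $J_i$. Then (19) applies on $J_{i+1}$ with $\sigma=2^{-i-3}$, and
$$\sigma^AL_i^2=Q^{-4}L_0L_{i+1}\ge2L_{i+1}.$$
Thus $|h|\le C_1e^2\tau_i^2e^{-2L_{i+1}}\le\tau_{i+1}^2e^{-L_{i+1}}$ on $J_{i+1}$. Letting $i\to\infty$ gives $h=0$ on $[T-r,T+r]$. ∎

## 5. Proof of Theorem 2

**(a)** Under (H), the integral in (9) is positive for $u\ne c$. So $h(t)>0$ implies $v(\cdot,t)>0$, and $h(t)=0$ implies that $c$ is the only zero of $v(\cdot,t)$.

The set of times at which $h$ vanishes to infinite order is closed in $(0,\infty)$. It is open by Proposition 5. It is not all of $(0,\infty)$, because $h$ is continuous at $0$ and $h(0)>0$. Hence it is empty. The remaining assertions follow, using $h(t)\to X'(c)$ as $t\to\infty$.

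**(b)** The blow-up time $T$ is the first zero of $h$. By (a) and Taylor's theorem,
$$h(t)=\kappa(T-t)^n\big(1+O(|T-t|)\big)$$
for some $n\ge1$ and $\kappa>0$. In (9) we have $B=O(|u-c|)$, and both terms are nonnegative for $t\le T$. Hence
$$v(u,t)=\big(\kappa(T-t)^n+F(u)\big)\big(1+O(T-t+|u-c|)\big).$$
Since $U_x=1/v$, this is the stated profile. Minimizers of $v(\cdot,t)$ tend to $c$ as $t\uparrow T$, so $\min v(\cdot,t)\sim\kappa(T-t)^n$. Just after $T$, the sign of $h$ is $(-1)^n$, which gives the last assertion.

**(c)** We first construct solutions with a prescribed Taylor polynomial of $h$ at $t=0$. Fix $n$. For $\eta=(\eta_0,\dots,\eta_n)$ and $\varepsilon\ge0$, solve the system of ordinary differential equations
$$\xi_j''=\delta_{j0}f+\varepsilon\xi_{j+1}+\sum_{i+i'+l=j}\frac{j!}{i!\,i'!\,l!}\,\xi_i'\xi_{i'}'\xi_{l+1},\qquad\xi_j(c)=0,\quad\xi_j'(c)=\eta_j,$$
for $0\le j\le n+1$, where $\eta_{n+1}=0$ and $\xi_{n+2}\equiv0$. For $\eta=0$ the solution is $\xi_0=Y:=\int_c^uF$, with $\xi_j=0$ for $j\ge1$. So for $|\eta|_\infty\le r$, with $r$ and $\varepsilon$ small, the solution exists on $[a,b]$ and depends smoothly on the parameters.

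Since $F>0$ away from $c$, we can choose a smooth $\varphi_*$ with the boundary values in (2) such that $\varphi_*=Y$ near $c$, $\varphi_*'=F$ near $a$ and $b$, and $\varphi_*'>0$ away from $c$. Take $\chi\in C_c^\infty(a,b)$ equal to $1$ near $c$, and put
$$\varphi^{\eta,\varepsilon}=\varphi_*+\chi(\xi_0-Y).$$

For $\varepsilon>0$, solve (3) with this datum. Equations (3) and (5) determine the functions $x_j(\cdot,0)$ recursively. For $j\le n+2$ they equal $\xi_j$ in a fixed neighbourhood of $c$. Outside that neighbourhood, $(\varphi^{\eta,\varepsilon})'$ has a positive lower bound when $r$ and $\varepsilon$ are small. Thus these $x_j(\cdot,0)$ are uniformly bounded in $C^1[a,b]$. By (4) and Lemma 4,
$$|v_j|\le C_0\quad\text{on }[a,b]\times[0,1]\qquad(j\le n+1).$$

Let $\varepsilon\to0$. We obtain the solution of (2) with the smooth datum $\varphi^{\eta,0}\in\mathcal A$. Its function $h=h_\eta$ satisfies, for $j\le n$,
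$$h_\eta^{(j)}(0)=\eta_j,\qquad h_\eta^{(j)}\text{ is $C_0$-Lipschitz on }[0,1].$$
By Theorem 1(b) and interpolation with the uniform bounds, $\eta\mapsto h_\eta$ is continuous into $C^n[0,1]$. If $\eta_0>0$, the integration leading to (9) shows that $(\varphi^{\eta,0})'>0$. The datum then has a smooth inverse $U_0$.

Fix $T\in(0,1)$ with $C_0T<r/2$. Put $\Psi(\eta)=(h_\eta^{(j)}(T))_{j=0}^n$ and $\zeta=(0,\dots,0,(-1)^nr/2)$. The map $\eta\mapsto\eta-\Psi(\eta)+\zeta$ sends the cube $|\eta|_\infty\le r$ into itself. By Brouwer's theorem, $\Psi(\eta)=\zeta$ for some $\eta$.

For this $\eta$ we have $(-1)^nh_\eta^{(n)}>0$ on $[0,T]$, and all lower derivatives vanish at $T$. By Taylor's theorem, $h_\eta>0$ on $[0,T)$. So $T$ is the blow-up time, and the order is exactly $n$.

For the last assertion of (c), let $\eta$ instead consist of the derivatives at $0$ of the polynomial $\frac r{n!}\prod_{i=1}^n(i\tau-t)$, with $\tau$ small. On $[0,(n+1)\tau]$, $h_\eta$ differs from this polynomial by $O(\tau^{n+1})$. Hence $h_\eta(0)>0$, and $h_\eta$ alternates in sign at the times $(i+\frac12)\tau$, $0\le i\le n$. Since $n$ is arbitrary, the assertion follows.

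**(d)** On $[c,b]\times(0,T]$, the function $y=-x_t\ge0$ solves $v^2y_t=y_{uu}-\beta y_u$, where $\beta=2vx_t$ satisfies $|\beta|\le B_0$ for some $B_0>0$. It is not identically zero, because $h$ is not constant. Also $v>0$ except at $(c,T)$.

Fix $c'\in(c,b)$. The strong maximum principle and Hopf's lemma give $t_1<T$ such that $y>0$ on $(c,c']\times[t_1,T]$ and $y_u(c,t_1)>0$. For small $\delta>0$, therefore,
$$y\ge\delta\big(e^{B_0(u-c)}-1\big)$$
on the parabolic boundary of $(c,c')\times(t_1,T)$. The right side is a stationary subsolution, so the inequality holds inside. Thus $-h'(t)=y_u(c,t)\ge\delta B_0$ for $t_1<t<T$, and $n=1$. ∎

## References

[AC] B. Andrews and J. Clutterbuck, *Time-interior gradient estimates for quasilinear parabolic equations*, Indiana Univ. Math. J. 58 (2009); arXiv:1306.1281.

[AF] S. B. Angenent and M. Fila, *Interior gradient blow-up in a semilinear parabolic equation*, Differential Integral Equations 9 (1996), 865–877.

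[B] T. Bang, *The theory of metric spaces applied to infinitely differentiable functions*, Math. Scand. 1 (1953), 137–152.

[FL] M. Fila and J. Lankeit, *Continuation beyond interior gradient blow-up in a semilinear parabolic equation*, Math. Ann. 377 (2020); arXiv:1902.01127.

[Fr] A. Friedman, *On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations*, J. Math. Mech. 7 (1958), 43–59.

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[MS] N. Mizoguchi and Ph. Souplet, *Complete classification of gradient blow-up and recovery of boundary condition for the viscous Hamilton–Jacobi equation*, arXiv:2110.12934.
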